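\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{unnumthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SP}{\ensuremath{\#\mathrm{P}}}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\inv}{inv}

\title{The Size of a Principal Order Ideal in the Bruhat Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Computing the size of a principal order ideal in the strong Bruhat order of the symmetric group is shown to be \SP-complete. Evaluating its rank generating function is \SP-hard at every rational number except $0$ and $-1$, so it is \SP-hard to count the points of a Schubert variety over any fixed finite field. The main step settles a separate problem: the permanent remains \SP-complete on skew Ferrers boards or, equivalently, on bipartite permutation graphs. The hardness of the ideal size survives the avoidance of almost any pattern, whereas a bound on the number of $3412$-patterns gives a polynomial time algorithm. The hardness results carry over to types $B$ and $D$.
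\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the number of permutations that lie below a given permutation $w$ in the Bruhat order. They form the principal order ideal $B(w)$, and they index the cells of the Schubert variety of $w$.

Formulas for $|B(w)|$ are known under various restrictions on patterns. Tenner showed in \cite{tenner} that $B(w)$ is boolean exactly when $w$ avoids $321$ and $3412$. She also found $|B(w)|$ when one occurrence of one of these patterns is allowed, and left aside the case of more occurrences. Gasharov factored the rank generating function when $w$ avoids $3412$ and $4231$ (see \cite{gasharov}). Sj\"ostrand identified $B(w)$ with the rook placements on a skew Ferrers board when $w$ avoids $4231$, $35142$, $42513$, and $351624$ (see \cite{sjostrand}). For general $w$ there are inequalities between the rank sizes, due to Bj\"orner and Ekedahl in \cite{be}, but no efficient method of counting.

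The main result here is that no such method exists, unless every problem in \SP\ can be solved in polynomial time. For the weak order this was proved by Dittmer and Pak in \cite{dp}, using the description of its principal ideals as sets of linear extensions. The strong order has no such description, and its case appears to have remained open.

Sections~\ref{defs} and~\ref{bruhat} fix notation and state the results that are quoted from the literature. Section~\ref{few} treats a tractable case: Theorem~\ref{few thm} computes $|B(w)|$ in polynomial time when $w$ has a bounded number of $3412$-patterns and any number of $321$-patterns.

Sections~\ref{sums} and~\ref{permanents} concern permanents of monotone matrices, which count rook placements on skew Ferrers boards. Diaconis, Graham, and Holmes studied these permanents in \cite{dgh} because of their role in statistics. Okamoto, Uehara, and Uno showed in \cite{ouu} that counting perfect matchings is hard for the larger class of chordal bipartite graphs and easy for the smaller class of chain graphs. The classes in between were left open; see also \cite{djm}. Theorem~\ref{per thm} shows that the monotone case is \SP-complete. Its proof expresses the number of nowhere-zero $4$-flows of a planar graph as a sum over a finite field, and then moves that sum onto a square grid.

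Section~\ref{size} returns to the Bruhat order. The rook placements on a board need not form a principal ideal, but their number can be interpolated from the sizes of principal ideals. This gives the main result, Theorem~\ref{main thm}. Corollary~\ref{pattern cor} extends it to pattern classes, and Theorem~\ref{q thm} determines the complexity of every rational evaluation of the rank generating function. Types $B$ and $D$ are addressed in Section~\ref{bd}.

\section{Definitions and background}\label{defs}

Write $[n]=\{1,\ldots,n\}$. Elements of the symmetric group $\Sym_n$ are given in one-line notation, and the \emph{length} $\ell(w)$ is the number of inversions of $w$. An \emph{occurrence} of a pattern $\sigma\in\Sym_k$ is a subsequence of $w$ whose entries are ordered like those of $\sigma$. If there is none, then $w$ \emph{avoids} $\sigma$. A sequence is \emph{layered} if it is a concatenation of decreasing runs, each lying entirely above the previous one.

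Hardness always refers to polynomial time Turing reductions, as in \cite{valiant}. The \emph{permanent} of an $N\times N$ matrix is $\per A=\sum_{y\in\Sym_N}\prod_i A_{i,y(i)}$.

\begin{defn}
An $N\times N$ matrix $A$ of zeros and ones is \emph{monotone} if there are integers $\alpha_1\le\cdots\le\alpha_N$ and $\beta_1\le\cdots\le\beta_N$ such that $A_{ij}=1$ exactly when $\alpha_i\le j\le\beta_i$. The cells containing a one form the \emph{board} of $A$.
\end{defn}

Let $G=(V,E)$ be a graph, and let $c(X)$ be the number of components of $(V,X)$ for $X\subseteq E$. The number of nowhere-zero $\mathbb{Z}/4\mathbb{Z}$-flows on $G$ is
\begin{equation}\label{flow eq}
F(G)=\sum_{X\subseteq E}(-1)^{|E|-|X|}\,4^{|X|-|V|+c(X)}.
\end{equation}
Up to sign, this is the value of the Tutte polynomial at $(0,-3)$.

\begin{unnumthm}[Vertigan \cite{vertigan}]
Fix a rational point $(x,y)$ other than $(1,1)$ and $(-1,-1)$, with $(x-1)(y-1)\notin\{1,2\}$. Evaluating the Tutte polynomial of a planar graph at $(x,y)$ is \SP-hard. In particular, computing $F(G)$ for planar $G$ is \SP-hard.
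\end{unnumthm}

A simple planar graph can be drawn with its vertices as horizontal segments and its edges as vertical segments, without crossings and with integer coordinates of linear size. Such drawings are computed efficiently in \cite{rt} and \cite{tt}. Assigning the interior lattice points of each vertical segment to its lower end gives the following statement.

\begin{unnumthm}[Grid embedding]
Given a simple planar graph $H$, one can construct in polynomial time a square grid and disjoint nonempty connected sets $Z_v$ of grid vertices, one for each vertex $v$ of $H$, such that a vertical grid edge joins $Z_u$ to $Z_v$ whenever $uv$ is an edge of $H$.
\end{unnumthm}

\section{Bruhat order}\label{bruhat}

General facts about the Bruhat order can be found in \cite{bb}. For $w\in\Sym_n$, set $r_w(i,j)=\#\{a\le i: w(a)\le j\}$. Then $y\le w$ if and only if $r_y(i,j)\ge r_w(i,j)$ for all $i$ and $j$.

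\begin{defn}
The \emph{principal order ideal} of $w$ and its \emph{rank generating function} are
\[
B(w)=\{y\in\Sym_n: y\le w\}\qquad\text{and}\qquad B_w(q)=\sum_{y\le w}q^{\ell(y)}.
\]
\end{defn}

The relation $y\le w$ can be tested in polynomial time, so $w\mapsto|B(w)|$ belongs to \SP. Many of the inequalities in the test are redundant.

\begin{defn}
A cell $(i,j)\in[n-1]^2$ is \emph{essential} for $w$ if
\[
w(i)\le j<w(i+1)\qquad\text{and}\qquad w^{-1}(j)\le i<w^{-1}(j+1).
\]
\end{defn}

The next result is \cite[Lemma 3.10]{fulton}, after reversing the order of the values.

\begin{unnumthm}[Essential set criterion]
The relation $y\le w$ holds if and only if $r_y(i,j)\ge r_w(i,j)$ at every essential cell of $w$.
\end{unnumthm}

An \emph{$M$-table} is an $N\times N$ matrix $T$ of nonnegative integers whose rows and columns all sum to $M$. Set
\[
r_T(i,j)=\sum_{a\le i,\ b\le j}T_{ab}\qquad\text{and}\qquad \inv(T)=\sum_{a<a',\ b>b'}T_{ab}T_{a'b'}.
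\]
Cut $[NM]$ into $N$ consecutive blocks of size $M$. The \emph{table} of $y\in\Sym_{NM}$ is the $M$-table whose $(a,b)$ entry counts the positions in block $a$ that have values in block $b$. Write $[m]_q=1+q+\cdots+q^{m-1}$ and $[m]_q!=[1]_q\cdots[m]_q$.

\begin{defn}
For an $M$-table $W$, the permutation $w(W)$ with table $W$ is defined by two rules. Within a block of positions, the blocks of values are visited in weakly decreasing order. The values of each block appear in decreasing order.
\end{defn}

\begin{prop}\label{table prop}
Let $T$ and $W$ be $M$-tables of the same size.
\begin{enumerate}
\item A permutation with table $T$ lies in $B(w(W))$ if and only if $r_T\ge r_W$ entrywise.
\item The sum of $q^{\ell(y)}$ over the permutations $y$ with table $T$ is
\[
q^{\inv(T)}\,([M]_q!)^N\prod_{a=1}^N\frac{[M]_q!}{[T_{a1}]_q!\cdots[T_{aN}]_q!}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
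Both $w(W)$ and its inverse decrease on every block. Every essential cell therefore has the form $(iM,jM)$. Since $r_y(iM,jM)=r_T(i,j)$, this proves (1).

A permutation with table $T$ is specified by two independent sets of choices. The first is, for each block of positions, the word listing the blocks of its values. The inversions of these words give the $q$-multinomial coefficients. The second is the order in which the values of each block appear, which gives $([M]_q!)^N$. The remaining inversions involve different blocks of positions and different blocks of values, and there are $\inv(T)$ of them.
\end{proof}

\section{Permutations with few $3412$-patterns}\label{few}

Of the two patterns that govern boolean ideals, it is enough to restrict $3412$ in order to count efficiently. The first paragraph of the proof below is a quantitative form of an observation about vexillary permutations in \cite{fulton}.

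\begin{thm}\label{few thm}
Fix $k\ge0$. For permutations $w$ with at most $k$ occurrences of $3412$, the number $|B(w)|$ can be computed in polynomial time.
\end{thm}

\begin{proof}
Suppose that $(i,j)$ and $(i',j')$ are essential cells of $w\in\Sym_n$, with $i<i'$ and $j>j'$. Then $i+1\ne i'$ because $w(i+1)>w(i')$, and $j'+1\ne j$ because $w^{-1}(j'+1)>w^{-1}(j)$. Hence the entries $j,\ w(i+1),\ w(i'),\ j'+1$ form an occurrence of $3412$, and this occurrence determines both cells. There are thus at most $k$ such pairs. After at most $k$ \emph{exceptional} cells are set aside, the other essential cells lie on one lattice path from $(0,0)$ to $(n,n)$ with steps $(1,0)$ and $(0,1)$.

The coordinates of the exceptional cells cut the positions into at most $k+1$ intervals, and likewise the values. Regard a permutation $y$ as a matching of positions with values, and build it along the path. At the point $(i,j)$, the pairs of $y$ in $[i]\times[j]$ have been chosen. Record the following \emph{state}:
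\begin{itemize}
\item the number of unmatched positions of $[i]$ in each interval;
\item the number of unmatched values of $[j]$ in each interval; and
\item for each exceptional cell $(a,b)$, the number of chosen pairs in $[a]\times[b]$.
\end{itemize}
There are at most $(n+1)^{3k+2}$ states. A new position is either left unmatched or matched with an unmatched value in one of the intervals, and the state gives the number of choices in each interval. A new value is treated symmetrically. Thus the number of partial matchings in each state can be updated step by step.

The state at $(i,j)$ determines $r_y(i,j)$, so the inequalities at the essential cells on the path can be imposed as these cells are reached. At $(n,n)$, keep the states that have nothing unmatched and that satisfy the inequalities at the exceptional cells. By the essential set criterion, the total is $|B(w)|$.
\end{proof}

\section{Sums attached to planar graphs}\label{sums}

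Fix a prime $p\ge5$. Graphs in this section may have loops and parallel edges.

\begin{defn}
A graph $H$ with $n$ vertices and nonnegative integer edge weights $m_e$ is \emph{balanced} if $\sum_e m_e=(p-1)(n-1)$. Orient its edges, choose a root, and set
\[
S(H)=\sum_{z}\ \prod_{e:\,u\to v}(z_u-z_v)^{m_e}\ \in\F_p.
\]
The sum is over all maps $z$ from the vertices to $\F_p$ that vanish at the root, and $0^0=1$.
\end{defn}

The summand is invariant under translation, so the root is immaterial. Reversing an edge changes at most the sign of $S(H)$. Up to sign, one may also delete edges of weight $0$ and merge parallel edges by adding their weights.

Part (1) of the next proposition is the computation behind the Chevalley--Warning theorem.

\begin{prop}\label{power sums}
The following identities hold over $\F_p$.
\begin{enumerate}
\item If $f(x_1,\ldots,x_r)$ has degree at most $r(p-1)$, then the sum of its values on $\F_p^r$ is $(-1)^r$ times its coefficient of $(x_1\cdots x_r)^{p-1}$.
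\item If $f(z)$ has degree less than $p$, then $\sum_{z\in\F_p}(z-t)^{p-2}f(z)=-f'(t)$ for all $t\in\F_p$.
\end{enumerate}
\end{prop}

\begin{proof}
The sum of $z^m$ over $\F_p$ is $-1$ if $m$ is a positive multiple of $p-1$, and is $0$ otherwise. For (1), apply this to each monomial. For (2), expand $f$ in powers of $z-t$.
\end{proof}

\begin{prop}\label{contraction}
Let $H$ be balanced, and let $e$ be an edge of weight $p-1$ that is not a loop. Then the contraction $H/e$ is balanced, and $S(H)=-S(H/e)$.
\end{prop}

\begin{proof}
Contraction removes one vertex and lowers the total weight by $p-1$. If $e$ joins $u$ to $v$, then its factor is $1-\delta$, where $\delta$ is the indicator of $z_u=z_v$. The term $1$ contributes nothing, by Proposition~\ref{power sums}(1), because the product of the other factors has too small a degree. The term $-\delta$ contributes $-S(H/e)$.
\end{proof}

The aim is now to write $F(G)$ in terms of such a sum. The contraction of brackets used below is Penrose's binor calculus from \cite{penrose}. The new point is its realization by a balanced graph that is still planar.

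For polynomials $f$ and $g$ of degree at most $1$, the expression $\br fg=fg'-f'g$ is a constant. It defines an alternating form on a space of dimension two, so
\begin{equation}\label{plucker}
\br{f_1}{f_3}\br{f_2}{f_4}=\br{f_1}{f_2}\br{f_3}{f_4}+\br{f_1}{f_4}\br{f_2}{f_3}.
\end{equation}

\begin{defn}
The \emph{gadget} is the weighted graph with internal vertices $a,b,d,x,y$, an \emph{anchor} $t$, and eight edges given by the factors of
\[
K=(d-a)(d-y)(a-b)\,\big[(d-x)(x-a)(y-a)(b-t)(a-t)\big]^{p-2}.
\]
Here the same letter denotes a vertex and its value in $\F_p$.
\end{defn}

\begin{prop}\label{gadget prop}
Let $f_1,\ldots,f_4$ have degree at most $1$, and let $(g,h)$ be either $(f_3,f_4)$ or $(f_4,f_3)$. For every $t\in\F_p$,
\[
\sum_{a,b,d,x,y\in\F_p}K\,f_1(x)f_2(x)\,g(y)\,h(b)=2\br{f_1}{f_4}\br{f_3}{f_2}-\br{f_1}{f_2}\br{f_3}{f_4}.
\]
In particular, the sum does not depend on the anchor.
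\end{prop}

\begin{proof}
Set $f=f_1f_2$. Sum over $d,x,y,b,a$ in this order, each time using Proposition~\ref{power sums}(2). The polynomials that are differentiated have degree at most $3$. The five minus signs will be restored at the end.

The sum over $d$ turns $(d-a)(d-y)$ into $2x-a-y$. The sum over $x$ turns $f(x)(2x-a-y)$ into $f'(a)(a-y)+2f(a)$. After multiplication by $g(y)$, the sum over $y$ gives
\[
\phi(a)=2f(a)g'(a)-f'(a)g(a)=f_1(a)\br{f_2}{g}+f_2(a)\br{f_1}{g},
\]
which has degree at most $1$. The sum over $b$ turns $h(b)(a-b)$ into $h'(t)(a-t)-h(t)$. After multiplication by $\phi(a)$, the sum over $a$ gives $\br{\phi}{h}$. For either choice of $(g,h)$, the total is therefore
\[
-\br{\phi}{h}=-\br{f_1}{f_3}\br{f_2}{f_4}-\br{f_1}{f_4}\br{f_2}{f_3}.
\]
Now apply equation~\eqref{plucker}.
\end{proof}

\begin{thm}\label{flow thm}
Let $G=(V,E)$ be a connected simple planar graph with all degrees at least $2$. A balanced planar graph $H$ with $5|E|+1$ vertices and
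\[
S(H)=\pm\,2^{|V|}F(G)\quad\text{in }\F_p
\]
can be constructed in polynomial time.
\end{thm}

\begin{proof}
\emph{Construction.} Fix a plane drawing of $G$ and a spanning tree rooted at a vertex $v_0$. Direct the tree edges toward $v_0$, and direct the other edges arbitrarily. For each edge $e$, take a copy of the gadget with internal vertices $a_e,b_e,d_e,x_e,y_e$. Let $t_{v_0}$ be one more vertex, the root of $H$. For $v\ne v_0$, set $t_v=x_{e(v)}$, where $e(v)$ is the tree edge leaving $v$. The anchor of the gadget of an edge $u\to v$ is $t_v$.

A \emph{corner} of $G$ leads counterclockwise around a vertex from one edge to the next. An edge $e:u\to v$ has four \emph{slots}. Slots $1$ and $2$ hold the corners at $u$ that arrive at $e$ and leave $e$, respectively. Slots $3$ and $4$ hold the corners at $v$ that arrive at $e$ and leave $e$. Attach slots $1$ and $2$ to $x_e$, slot $3$ to $y_e$, and slot $4$ to $b_e$. For every corner, add an edge of weight $1$ from the slot that it leaves to the slot at which it arrives. This completes $H$.

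There are $2|E|$ corners, so the total weight is $(5(p-2)+3+2)|E|=5|E|(p-1)$. Hence $H$ is balanced.

\emph{Planarity.} Temporarily make each $t_v$ a separate vertex, placed at $v$. In a narrow lens around $e:u\to v$, choose coordinates in which
\[
\begin{gathered}
t_u=(0,4),\quad x_e=(0,3),\quad a_e=(0,2),\quad t_v=(0,0),\\
d_e=(-1,2),\quad y_e=(-1,1),\quad b_e=(1,1),
\end{gathered}
\]
with $y_e$ on the side of $e$ that contains the corner in slot $3$. The eight edges of the gadget and the segment $t_ux_e$ can be drawn straight without crossings. Traveling from $u$ to $v$, one side of the lens gives access to $x_e$ and then $y_e$, and the other side to $x_e$ and then $b_e$. Each corner edge can therefore be drawn in its own angle between two consecutive lenses. Keep the segment $t_ux_e$ only when $e=e(u)$, and contract it. The result is a plane drawing of $H$.

\emph{Evaluation.} Give every slot its own variable. The product of the corner factors has degree at most $1$ in each of these variables. Sum over the gadgets one at a time, first those of the edges outside the tree, and then those of the tree edges in order of decreasing distance from $v_0$. When the gadget of $e$ is reached, every gadget anchored at $x_e$ has already been summed, with a result independent of its anchor. Apart from their own factor $K$, the internal variables of $e$ thus occur only through its four slots, and with degree at most $1$ in each slot. Proposition~\ref{gadget prop} applies by linearity.

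Each gadget produces two terms. Let $X$ be the set of edges at which the first term is chosen, so that the coefficient is $2^{|X|}(-1)^{|E|-|X|}$. Every bracket pairs an arriving corner, as its first argument, with a leaving corner. The two corners are at the same end of $e$ if $e\notin X$, and at opposite ends if $e\in X$. In this way the corners are joined into cycles, which trace the boundary of a small neighborhood of the plane graph $(V,X)$. By Euler's formula, there are $2c(X)+|X|-|V|$ cycles.

Taking brackets in the variable $z$ gives $\br{\xi-z}{z-\eta}=\xi-\eta$. So two consecutive corner factors merge into a single factor of the same form. When only one factor of a cycle remains, the last bracket gives $\br1z-\br z1=2$. Consequently
\[
\pm S(H)=\sum_{X\subseteq E}(-1)^{|E|-|X|}\,2^{|X|}\,2^{2c(X)+|X|-|V|},
\]
which is $2^{|V|}F(G)$ by equation~\eqref{flow eq}.
\end{proof}

\section{Permanents of monotone matrices}\label{permanents}

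A coefficient of a product of linear forms is a multiple of a permanent, a fact exploited by Alon and Tarsi in \cite{at}. Related permanents modulo a prime were studied as graph invariants by Crump, DeVos, and Yeats in \cite{cdy}. On a square grid, the variables can be chosen so that the matrix is monotone.

\begin{prop}\label{grid prop}
Given a prime $p\ge5$ and a balanced planar graph $H$ without loops, one can construct a monotone matrix $A$ and a nonzero $\gamma\in\F_p$ such that
\[
\per A=\pm\,\gamma\,S(H)\quad\text{in }\F_p.
\]
The time required is polynomial in $p$ and the size of $H$.
\end{prop}

\begin{proof}
Merge the parallel edges of $H$, and apply the grid embedding theorem to obtain sets $Z_v$ in a $k\times k$ grid $\Gamma$ with $k\ge2$. Repeatedly add an unused grid vertex to a neighboring set, until the sets partition the vertices of $\Gamma$. Give weight $p-1$ to the edges of a spanning tree of each $Z_v$. For every edge $uv$ of $H$, give its weight to one vertical edge between $Z_u$ and $Z_v$. Give all other edges weight $0$. Then $\Gamma$ is balanced, and contracting the trees shows that $S(\Gamma)=\pm S(H)$, by Proposition~\ref{contraction}.

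Number the vertices of $\Gamma$ row by row as $0,1,\ldots,r$, where $r=k^2-1$, and take $0$ as the root. Let $h_i\in\{0,p-1\}$ be the weight of the horizontal edge $\{i-1,i\}$, with $h_i=0$ if there is no such edge. Let $m_j$ be the weight of the vertical edge $\{j,j+k\}$. In the variables $x_i=z_i-z_{i-1}$,
\[
\pm S(\Gamma)=\sum_{x\in\F_p^r}\ \prod_{i=1}^r x_i^{h_i}\ \prod_{j=0}^{r-k}(x_{j+1}+\cdots+x_{j+k})^{m_j}.
\]
Set $c_i=p-1-h_i$. Let $C$ be the integer coefficient of $x_1^{c_1}\cdots x_r^{c_r}$ in the product over $j$. Proposition~\ref{power sums}(1) gives $S(\Gamma)=\pm C$ in $\F_p$.

Form a matrix $A$ with $m_j$ consecutive rows of type $j$ and $c_i$ consecutive columns of type $i$, the types appearing in increasing order. An entry is $1$ if $j<i\le j+k$, and $0$ otherwise. The matrix is square because $\Gamma$ is balanced. It is monotone because a row of type $j$ has its ones in columns $c_1+\cdots+c_j+1$ through $c_1+\cdots+c_{j+k}$.

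The coefficient $C$ counts the ways to give each row an allowed column type, using type $i$ exactly $c_i$ times. Hence $\per A=C\prod_i c_i!$. Since every $c_i$ is less than $p$, one may take $\gamma=\prod_i c_i!$.
\end{proof}

The next proof recovers an integer from its residues modulo small primes, as was done for linear extensions in \cite{bw} and \cite{dp}.

\begin{thm}\label{per thm}
Computing the permanent of a monotone matrix is \SP-complete.
\end{thm}

\begin{proof}
The problem is clearly in \SP. By Vertigan's theorem, it suffices to compute $F(G)$ for a planar graph $G=(V,E)$ from such permanents. The number $F(G)$ is multiplicative over components, is unchanged when an edge is subdivided, and vanishes if there is a vertex of degree $1$. So it can be assumed that $G$ is as in Theorem~\ref{flow thm}.

For a prime $p\ge5$, Theorem~\ref{flow thm} and Proposition~\ref{grid prop} determine $F(G)^2$ modulo $p$ from one permanent. Use the first $2|E|$ such primes. They are bounded by a polynomial in $|E|$, and their product exceeds $9^{|E|}$. Because $0\le F(G)\le3^{|E|}$, the Chinese remainder theorem recovers $F(G)^2$, and hence $F(G)$.
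\end{proof}

The bipartite graph of a monotone matrix is a bipartite permutation graph (see \cite{sbs} and \cite{djm}), and these graphs are biconvex.

\begin{cor}
Counting perfect matchings is \SP-complete for bipartite permutation graphs. The same therefore holds for biconvex graphs, for convex bipartite graphs, and for permutation graphs.
\end{cor}

\section{The size of a principal order ideal}\label{size}

The permutations supported on a monotone board can have many maximal elements in the Bruhat order. To obtain principal ideals, each row and column will be enlarged to a block of size $M$. After normalization, the size of the resulting ideal is a polynomial in $M$. The ideal is only constructed for large $M$, but the value of the polynomial at $M=1$ is the permanent.

\begin{thm}\label{main thm}
Computing $|B(w)|$ is \SP-complete. This remains true when $w$ is required to be a union of five layered subsequences.
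\end{thm}

\begin{proof}
By Theorem~\ref{per thm}, it suffices to compute the permanent of an $N\times N$ monotone matrix $A$ from polynomially many such numbers. Assume that $\alpha_i\ge1$ and $\beta_i\le N$ for all $i$.

If $\alpha_i>i$ or $\beta_i<i$ for some $i$, then $\per A=0$. If $\beta_i=i$ or $\alpha_{i+1}=i+1$ for some $i<N$, then $A$ is block triangular, and its permanent is the product of the permanents of two smaller monotone matrices. Thus it can be assumed that $N\ge2$ and that the board contains every cell $(a,b)$ with $|a-b|\le1$.

For $i,j\in[N]$, define the \emph{quadrant}
\[
Q(i,j)=\begin{cases}\{(a,b): a\le i,\ b>j\}&\text{if } i\le j,\\ \{(a,b): a>i,\ b\le j\}&\text{if } i>j,\end{cases}
\]
and let $\rho_T(i,j)$ be the sum of the entries of a matrix $T$ over $Q(i,j)$. No quadrant meets the diagonal. For an $M$-table $T$,
\begin{equation}\label{rho eq}
r_T(i,j)=M\min(i,j)-\rho_T(i,j).
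\end{equation}

Call $(a,\beta_a)$ an \emph{upper tip} if $a$ is the first row with that value of $\beta$. Call $(a,\alpha_a)$ a \emph{lower tip} if $a$ is the last row with that value of $\alpha$. No tip is on the diagonal. For each tip $(a,b)$, take the directed cycle that jumps from $a$ to $b$ and returns to $a$ in steps of size one. Let $U$ be $N$ times the sum of the adjacency matrices of these cycles. Then $U$ has zero diagonal and is supported on the board. Its $a$th row and $a$th column have the same sum, and this sum is at most $2N^2$.

For the permutation matrix $P$ of an element of $\Sym_N$,
\begin{equation}\label{board eq}
P\text{ is supported on the board}\iff\rho_P\le\rho_U.
\end{equation}
Indeed, a quadrant that meets the board contains a tip, so there $\rho_U\ge N\ge\rho_P$ for every $P$. A quadrant that misses the board has $\rho_U=0$. Finally, every cell $(a,b)$ off the board lies in a quadrant that misses the board, namely $Q(a,b-1)$ if $b>\beta_a$, and $Q(a-1,b)$ if $b<\alpha_a$.

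Let $\mathcal T$ be the set of nonnegative integer matrices $T$ with zero diagonal such that $\rho_T\le\rho_U$, and such that the $a$th row and $a$th column have the same sum $k_a(T)$ for every $a$. Define
\[
\Phi(M)=\sum_{T\in\mathcal T}\ \frac{\prod_{a=1}^N M(M-1)\cdots(M-k_a(T)+1)}{\prod_{a\ne b}T_{ab}!}.
\]
Each cell off the diagonal lies in some $Q(i,i)$ or in its transpose. A matrix $T\in\mathcal T$ has equal sums over these two sets, and each sum is at most $\rho_U(i,i)\le2N^2$. Therefore $\mathcal T$ is finite, and $\Phi$ is a polynomial of degree at most $4N^3$.

At $M=1$, only the matrices with all $k_a(T)\le1$ contribute, and each contributes $1$. These are the off-diagonal parts of the permutation matrices $P$ with $\rho_P\le\rho_U$. Hence $\Phi(1)=\per A$, by \eqref{board eq}.

For $M\ge2N^2$, fill in the diagonal of $U$ to obtain an $M$-table $W_M$. By Proposition~\ref{table prop}(1) and equation~\eqref{rho eq}, a permutation lies in $B(w(W_M))$ exactly when the off-diagonal part of its table belongs to $\mathcal T$. By Proposition~\ref{table prop}(2), the number of permutations with a given off-diagonal part $T$ is
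\[
\frac{(M!)^{2N}}{\prod_a(M-k_a(T))!\ \prod_{a\ne b}T_{ab}!}
\]
if all $k_a(T)\le M$, and is $0$ otherwise. Thus
\begin{equation}\label{phi eq}
|B(w(W_M))|=(M!)^N\,\Phi(M).
\end{equation}

Take $M=2N^2,\ldots,2N^2+4N^3$. The permutations $w(W_M)$ have $O(N^4)$ entries. The sizes of their ideals determine $\Phi$ by interpolation, and so they determine $\per A=\Phi(1)$.

Finally, $W_M$ is supported on the upper tips, the lower tips, and the three central diagonals. Each of these five sets of cells is strictly increasing in both coordinates. The entries of $w(W_M)$ that belong to one cell are decreasing, so each set gives a layered subsequence.
\end{proof}

\begin{example}
Let $A$ be the $3\times3$ matrix with ones exactly where $|a-b|\le1$. Its board supports $123$, $213$, and $132$, which do not form a principal ideal. Here \eqref{board eq} already holds for the smaller matrix $U=A-I$. The corresponding set $\mathcal T$ has four elements, and
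\[
\Phi(M)=1+2M^2+M^3(M-1).
\]
Then $w(W_2)=426153$ and $|B(426153)|=2^3\,\Phi(2)=136$. There is no table $W_1$, since its central entry would be $-1$. Nevertheless $\Phi(1)=3=\per A$.
\end{example}

In contrast with Theorem~\ref{few thm}, forbidding a typical pattern does not help.

\begin{cor}\label{pattern cor}
For all but at most $50^k$ of the $k!$ patterns $\sigma\in\Sym_k$, computing $|B(w)|$ for $\sigma$-avoiding $w$ is \SP-complete.
\end{cor}

\begin{proof}
If $\sigma$ is not a union of five layered subsequences, then all the permutations in Theorem~\ref{main thm} avoid it. A permutation that is such a union is determined by a $5$-coloring of its positions, a $5$-coloring of its values, and the set of positions at which a layer begins. There are at most $5^k5^k2^k$ choices.
\end{proof}

\begin{thm}\label{q thm}
Fix a rational number $q$. Evaluating $B_w(q)$ takes polynomial time if $q\in\{0,-1\}$, and is \SP-hard otherwise.
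\end{thm}

\begin{proof}
Always $B_w(0)=1$. If $ws<w$ for an adjacent transposition $s$, then $y\mapsto ys$ preserves $B(w)$. So $B_w(-1)=0$ unless $w$ is the identity. The case $q=1$ is Theorem~\ref{main thm}. For every other $q$, it will be shown that evaluations at $q$ determine $|B(w)|$.

Let $w\in\Sym_n$ have permutation matrix $P_w$. Take a prime $p$ that divides neither the numerator nor the denominator of $q$, and let $d<p$ be the order of $q$ modulo $p$. Set $\widehat w=w(dP_w)\in\Sym_{dn}$. The rational number $[d]_q!$ is nonzero, and Proposition~\ref{table prop} gives
\[
\frac{B_{\widehat w}(q)}{([d]_q!)^n}=\sum_T q^{\inv(T)}\prod_{a=1}^n\frac{[d]_q!}{[T_{a1}]_q!\cdots[T_{an}]_q!},
\]
summed over the $d$-tables $T$ with $r_T\ge d\,r_w$. The right side is an integer polynomial in $q$, so it can be reduced modulo $p$.

If $d\ge2$, then $[d]_q$ vanishes modulo $p$, while $[m]_q$ does not for $0<m<d$. So the $a$th factor vanishes unless row $a$ of $T$ has an entry equal to $d$, and then it is $1$. If $d=1$, every row has such an entry. In both cases the surviving tables are $T=dP_y$ with $y\le w$. Each contributes $q^{d^2\ell(y)}\equiv1$, so the sum is congruent to $|B(w)|$.

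The first $n^2$ admissible primes have size polynomial in $n$, and their product exceeds $n!$. The Chinese remainder theorem now recovers $|B(w)|$.
\end{proof}

The Schubert variety of $w$ in the variety of complete flags has one affine cell of dimension $\ell(y)$ for each $y\in B(w)$. It therefore has $B_w(q)$ points over $\F_q$.

\begin{cor}
It is \SP-hard to compute, from $w$, the Euler characteristic of its Schubert variety, the Betti numbers of this variety, or its number of points over any fixed finite field.
\end{cor}

These reductions rely on exact values, and they say nothing about approximating $|B(w)|$. They also use long decreasing runs, so the case of $321$-avoiding permutations is not decided here.

\section{Principal order ideals in types $B$ and $D$}\label{bd}

Write the elements of the Coxeter groups $\Sym_n^B$ and $\Sym_n^D$ as signed permutations. Define $B(w)$ and $B_w(q)$ using the Bruhat order and the length function of the group in question.

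\begin{cor}
In each of types $B$ and $D$, computing $|B(w)|$ is \SP-complete, and the conclusion of Theorem~\ref{q thm} holds.
\end{cor}

\begin{proof}
The unsigned permutations form a standard parabolic subgroup of each group. By the subword property, an unsigned permutation has the same principal order ideal and the same length there as in $\Sym_n$. This gives the hardness statements, and the evaluations at $0$ and $-1$ are as before.

If $s$ is a simple reflection with $ws<w$, then $y\le w$ if and only if $\min(y,ys)\le ws$, by the lifting property \cite[Proposition 2.2.7]{bb}. At most $n^2$ such steps decide whether $y\le w$, so $w\mapsto|B(w)|$ belongs to \SP.
\end{proof}

\end{document}
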